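\documentclass[3p,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\begin{frontmatter}

\title{Convergence to L\'evy stable and other self-similar processes for quasi-periodic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the stationary sequence $f(x+j\theta)$ on the $d$-dimensional torus we determine how smooth $f$ can be when
the partial sums, normalized by $b_n$, obey a limit theorem. A function of smoothness $r$ with a Brownian limit,
or with an $\alpha$-stable L\'evy limit in the $M_1$-topology, $1<\alpha<2$, exists if and only if
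$n\|n\theta\|^r/b_n\to\infty$. The same condition produces every c\`adl\`ag self-similar process of index less
than one with stationary increments. For the $J_1$-topology, all $\alpha\in(0,2)$, and smoothness measured in
$L^p$, the necessary and sufficient condition is $n^{1/p}\|n\theta\|^r/b_n\to\infty$.
\end{abstract}

\begin{keyword}
L\'evy stable processes\sep self-similar processes\sep functional limit theorem\sep Skorohod topology\sep
toral translations\sep Diophantine approximation

\MSC 60F17\sep 60G18\sep 60G52\sep 37A50\sep 11J13
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $\T^d=\R^d/\Z^d$ carry the Haar measure $\Pr$, let $\theta\in\R^d$, and let $Tx=x+\theta$. Each measurable
$f\colon\T^d\to\R$ defines a strictly stationary, \emph{quasi-periodic} sequence $Z_j=f\circ T^j$, $j\ge0$. Given
constants $b_n>0$, put
\begin{equation}\label{eq:psum}
S_n=\sum_{j=0}^{n-1}Z_j,\qquad X_n(t)=\frac{S_{[nt]}}{b_n},\quad t\ge0 .
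\end{equation}
We regard $X_n$ as a random element of the Skorohod space $\D=\D([0,\infty),\R)$.

Stable limits for stationary sequences are usually derived from some form of weak dependence. For strongly mixing
sequences with regularly varying tails, Tyran-Kami\'nska~\cite{tk} gave necessary and sufficient conditions for
convergence to a L\'evy stable process in the $J_1$-topology and raised the question of weaker topologies. Results
in the $M_1$-topology were obtained by Basrak, Krizmani\'c, and Segers~\cite{bks} and, for bounded observables of
nonuniformly hyperbolic maps, by Melbourne and Zweim\"uller~\cite{mz}.

Quasi-periodic sequences lie at the opposite extreme, as they never forget their past. Nevertheless, they can
satisfy the same limit theorems. Burton and Denker~\cite{bd} found a function obeying the central limit theorem in
every aperiodic system, and Voln\'y~\cite{volny} one obeying the invariance principle. Thouvenot and
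Weiss~\cite{tw} obtained arbitrary limit laws. Kosloff and Voln\'y~\cite{kv} obtained $\alpha$-stable L\'evy motions
with $\alpha<1$, and symmetric ones with $\alpha\in[1,2)$. These theorems concern abstract systems and say nothing
about smoothness. On the other hand, if $\theta$ is Diophantine and $f$ is very smooth with zero mean, then $S_n$
stays bounded; for the range below this smoothness see the survey of Dolgopyat and Fayad~\cite{df}. In this paper
we locate the boundary between the two kinds of behaviour exactly, for every $\theta$ and in every dimension.

Write $\|z\|$ for the Euclidean distance from $z\in\R^d$ to $\Z^d$, and $\Delta_hf(x)=f(x+h)-f(x)$. For $r>0$ put
$D=[r]+1$. For $0<p\le\infty$ let
\[
\Lambda^r_p=\{f\in L^p(\T^d)\colon \|\Delta_h^Df\|_p\le C|h|^r\text{ for some $C$ and all }h\in\R^d\},
\]
and let $\Lambda^r$ consist of the continuous functions in $\Lambda^r_\infty$. For non-integer $r$, $\Lambda^r$ is
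the H\"older class $C^r$. In general $C^r\subset\Lambda^r\subset C^{r'}$ for $r'<r$. We call a process
\emph{$H$-sssi} if it is self-similar with index $H>0$, has stationary increments, and has paths in $\D$. Examples
are Brownian motion ($H=1/2$), fractional Brownian motions, and strictly $\alpha$-stable L\'evy processes
($H=1/\alpha$). By Lamperti's theorem~\cite{lamperti}, self-similar limits and regularly varying $b_n$ are the
natural setting for~\eqref{eq:psum}.

Our main result is the following.

\begin{theorem}\label{t:smooth}
Let $H\in(0,1)$, let $b_n$ be regularly varying with index $H$, and let $X$ be $H$-sssi. Assume that $X(1)$ is
unbounded and that $\E|X(1)|^\gamma<\infty$ for some $\gamma>0$. Then for every $\theta\in\R^d$ and $r>0$ the
following are equivalent:
\begin{enumerate}
\item there is $f\in\Lambda^r$ such that $X_n\xrightarrow{d}X$ in $\D$ with the $M_1$-topology;
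\item there are $f\in\Lambda^r$ and constants $c_n$ such that $S_n/b_n-c_n\xrightarrow{d}X(1)$;
\item $\displaystyle\lim_{n\to\infty}\frac{n\|n\theta\|^r}{b_n}=\infty$.
\end{enumerate}
The third statement implies the first without any assumption on $X(1)$.
\end{theorem}

Thus the only obstruction is the speed at which orbits return to their starting point. It is the same for the
ordinary limit theorem and for the functional one, and it does not depend on the limit. If $X$ is continuous, the
convergence in the first statement also holds in the $J_1$-topology. If $X$ has jumps, $J_1$-convergence is
impossible for bounded $f$. For that topology we measure smoothness in $L^p$, and again there is an exact
criterion.

\begin{theorem}\label{t:jump}
Let $X$ be a strictly $\alpha$-stable L\'evy process with $\alpha\in(0,2)$ and nonzero L\'evy measure, and let
$b_n$ be regularly varying with index $1/\alpha$. Let $\theta\in\R^d$, $r>0$, and $0<p<\infty$. There is
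$f\in\Lambda^r_p$ such that $X_n\xrightarrow{d}X$ in $\D$ with the $J_1$-topology if and only if
\begin{equation}\label{eq:Cp}
\lim_{n\to\infty}\frac{n^{1/p}\|n\theta\|^r}{b_n}=\infty .
\end{equation}
\end{theorem}

Let $\beta(\theta)\in[1/d,\infty]$ be the supremum of those $\beta$ for which $\|n\theta\|<n^{-\beta}$ infinitely
often. For the classical normalization we obtain the following thresholds.

\begin{corollary}\label{c:threshold}
Let $b_n=n^{1/\alpha}$, and let $X$ be a Brownian motion ($\alpha=2$) or as in Theorem~\ref{t:jump}.
\begin{enumerate}
\item Let $\alpha\in(1,2]$. The supremum of all $r$ for which some $f\in C^r$ gives $X_n\xrightarrow{d}X$ in the
$M_1$-topology is $(1-1/\alpha)/\beta(\theta)$, with $\sup\emptyset=0$. If $r<d(1-1/\alpha)$, such an $f$ exists
for almost every $\theta$. If $r\ge d(1-1/\alpha)$, it exists for no $\theta$.
\item Let $\alpha\in(0,2)$. If $r<d(1/p-1/\alpha)$, then for almost every $\theta$ some $f\in\Lambda^r_p$ gives
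$X_n\xrightarrow{d}X$ in the $J_1$-topology. Otherwise this happens for no $\theta$.
\end{enumerate}
\end{corollary}

In particular, L\'evy motion with $1<\alpha<2$ arises from observables of any prescribed finite smoothness once
the dimension is large enough. Infinite smoothness is impossible, whatever the limit law and however well $\theta$
is approximated by rationals.

\begin{corollary}\label{c:smooth}
Let $b_n$ be regularly varying with index $H\in(0,1)$. If $f\in C^r(\T^d)$ and $S_n/b_n-c_n$ converges in
distribution to a non-degenerate law, then $r\le d(1-H)$. In particular, $f\notin C^\infty(\T^d)$.
\end{corollary}

The closest earlier work is that of Lacey~\cite{lacey}, who studied Gaussian limits over rotations of the circle
and related the admissible H\"older exponent to the Diophantine type. The form of the threshold in
Corollary~\ref{c:threshold} for $d=1$ and Gaussian limits goes back to that paper. In higher dimensions, Dolgopyat,
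Dong, Kanigowski, and N\'andori~\cite{ddkn} showed that zero mean functions of Sobolev smoothness above $d/2$ have
$\|S_n\|_2=o(\sqrt n)$ for typical $\theta$, and constructed finitely smooth functions with large sums. What we add
is a necessary and sufficient condition, valid for all $\theta$, $d$, and $r$, and covering stable and general
self-similar limits in both topologies. Our results are existence theorems: the function $f$ depends on $\theta$,
$b_n$, and $X$, and we do not decide whether a given function satisfies a limit theorem.

Section~\ref{s:pr} contains preliminaries. The necessary conditions are proved in Section~\ref{s:nec}; for the
$J_1$-topology we use the point process of jumps, as in~\cite{tk}. The sufficient conditions are stated in
Section~\ref{s:suf} and proved in Section~\ref{s:proof}. As in~\cite{volny,kv}, the function is a series of
coboundaries, each responsible for a range of time scales. For infinitely divisible limits the contributions of
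neighbouring ranges can be added. For a general $X$ they cannot, so we let the scale at which one term takes over
from the next depend on the point $x$. Then at any given time, with high probability, only one term is visible.

\section{Preliminaries}\label{s:pr}

\subsection{Regular variation}

We extend $b_n$ to real arguments by $b(y)=b_{[y]}$, $y\ge1$. We use the uniform convergence theorem and Potter's
bounds~\cite[Section 1.5]{bgt}. The latter say that if $b$ has index $H$, then for each $\eta>0$ there is $C$ with
\begin{equation}\label{eq:potter}
b(y)/b(y')\le C\max\{(y/y')^{H-\eta},(y/y')^{H+\eta}\},\qquad y,y'\ge1 .
\end{equation}

\subsection{Skorohod topologies}

We refer to~\cite{js,whitt} for the $J_1$ and $M_1$ topologies. An $H$-sssi process starts at $0$ and has no fixed
discontinuities. Hence convergence to it in $\D$ is equivalent to convergence on $[0,A]$ for every $A>0$. On
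$[0,A]$ both Skorohod metrics are bounded by the uniform metric.

\begin{lemma}\label{l:path}
Let $\varphi\in\D$ be continuous at $A$. Let $\varepsilon_n\to0$ and $0=t_{n,0}<t_{n,1}<\cdots$ satisfy
$\sup_q|t_{n,q}-q\varepsilon_n|\to0$, and let $\varphi_n\in\D$ satisfy
$\varphi_n(t_{n,q})=\varphi(q\varepsilon_n)$ for all $q$. If $\varphi_n$ is constant on each
$[t_{n,q},t_{n,q+1})$, then $\varphi_n\to\varphi$ on $[0,A]$ in $J_1$. If $\varphi_n$ is monotone on each
$[t_{n,q},t_{n,q+1}]$, then $\varphi_n\to\varphi$ on $[0,A]$ in $M_1$.
\end{lemma}
\begin{proof}
The step functions $\varphi(\varepsilon_n[t/\varepsilon_n])$ converge to $\varphi$ in $J_1$. In the first case
$\varphi_n$ differs from them by a time change tending uniformly to the identity. In the second case, compare
$\varphi_n$ with the step function of the first case. Their completed graphs have parametrizations with the same
space component and with time components differing by at most $\sup_q(t_{n,q+1}-t_{n,q})$.
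\end{proof}

\subsection{Series in $\Lambda^r_p$}

\begin{lemma}\label{l:series}
Let $0<p\le\infty$ and $0<\rho_{j+1}\le\rho_j/2$. Suppose that
\begin{equation}\label{eq:piece}
\|f_j\|_p\le\rho_j^r\quad\text{and}\quad\|\Delta_h^Df_j\|_p\le\rho_j^{r-D}|h|^D\quad\text{for }|h|\le\rho_j .
\end{equation}
Then $\sum_jf_j$ converges in $L^p$ to an element of $\Lambda^r_p$.
\end{lemma}
\begin{proof}
With $q=\min\{1,p\}$ the functional $\|\cdot\|_p^q$ is subadditive. This gives the convergence, and since $D>r$,
\[
\Bigl\|\Delta_h^D\sum_jf_j\Bigr\|_p^q\le\sum_{\rho_j\ge|h|}(\rho_j^{r-D}|h|^D)^q+C\sum_{\rho_j<|h|}\rho_j^{rq}
\le C|h|^{rq}.\qedhere
\]
\end{proof}

\subsection{Diophantine approximation}

By Dirichlet's theorem,
\begin{equation}\label{eq:dir}
\|n\theta\|\le\sqrt d\,n^{-1/d}\quad\text{for infinitely many }n .
\end{equation}
We also need the transference inequality in the form given by Banaszczyk~\cite{ban}: if all nonzero vectors of a
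lattice in $\R^{d+1}$ have length at least $1$, then every point of $\R^{d+1}$ is within distance $(d+1)/2$ of the
dual lattice. Put $\delta(y)=\min_{1\le n\le y}\|n\theta\|$.

\begin{lemma}\label{l:freq}
Let $\rho$ be regularly varying with negative index, and let $\|n\theta\|/\rho(n)\to\infty$. Then
$\delta(y)/\rho(y)\to\infty$. Moreover, for all large $y$ there are $k(y)\in\Z^d\setminus\{0\}$ and
$\omega(y)\in[1/y,2/y]$ such that
\[
k(y)\cdot\theta\equiv\omega(y)\pmod 1\qquad\text{and}\qquad\lim_{y\to\infty}|k(y)|\rho(y)=0 .
\]
\end{lemma}
\begin{proof}
We have $\|n\theta\|>0$ for all $n\ge1$, since otherwise $\|n\theta\|$ would vanish infinitely often. Together with
$\inf_{n_0\le n\le y}\rho(n)\sim\rho(y)$ for large fixed $n_0$, this gives the first claim.

Let $Y=(d+1)y$ be so large that $\delta(Y)\le1$. The nonzero vectors of the lattice
\[
\bigl\{\bigl((n\theta-z)/\delta(Y),\,n/Y\bigr)\colon n\in\Z,\ z\in\Z^d\bigr\}
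\]
have length at least $1$. Its dual is $\{(\delta(Y)k,\,Y(i-k\cdot\theta))\colon k\in\Z^d,\ i\in\Z\}$. Choose a point
of the dual within distance $(d+1)/2$ of $(0,-3Y/(2y))$. Then $|k\cdot\theta-i-3/(2y)|\le1/(2y)$ and
$|k|\le(d+1)/(2\delta(Y))=o(1/\rho(y))$. For $y>2$ the first inequality forces $k\ne0$.
\end{proof}

\section{Necessary conditions for weak convergence}\label{s:nec}

Both results of this section rest on one identity. Let $h\in\R^d$ satisfy $h\equiv n\theta\pmod{\Z^d}$ and
$|h|=\|n\theta\|$. Then
\begin{equation}\label{eq:diff}
\sum_{i=0}^D(-1)^{D-i}\binom Di Z_{m+in}=(\Delta_h^Df)\circ T^m ,\qquad m\ge0.
\end{equation}

\begin{theorem}\label{t:nec}
Let $b_n$ be regularly varying with index $H\in(0,1)$, let $f\in\Lambda^r$, and suppose that
$S_n/b_n-c_n\xrightarrow{d}\zeta$. Put $\kappa=\liminf_{n\to\infty}n\|n\theta\|^r/b_n$.
\begin{enumerate}
\item If $\kappa=0$, then $\zeta$ is degenerate.
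\item If $\kappa<\infty$ and $\E|\zeta|^\gamma<\infty$ for some $\gamma>0$, then $\zeta$ is bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\kappa<\infty$, and pass to a subsequence along which the lower limit is attained. For each $n$ the sequence
\[
Y_{n,j}=b_n^{-1}S_n\circ T^{jn}-c_n,\qquad j\ge0,
\]
is stationary, and $Y_{n,0}\xrightarrow{d}\zeta$. Along a further subsequence its finite dimensional distributions
converge to those of a stationary sequence $(Y_j)$ with $Y_0\overset{d}{=}\zeta$. Write
$\Delta Y_j=Y_{j+1}-Y_j$. Summing \eqref{eq:diff} over $jn\le m<(j+1)n$ gives
$|\Delta^DY_{n,j}|\le Cn\|n\theta\|^r/b_n$. Hence
\begin{equation}\label{eq:bdd}
|\Delta^DY_j|\le C\kappa\quad\text{a.s.}
\end{equation}
Put $U(J)=\sum_{j<J}Y_j$. Up to an additive constant, $\sum_{j<J}Y_{n,j}$ equals
$(b_{Jn}/b_n)(S_{Jn}/b_{Jn}-c_{Jn})$. Both expressions converge in distribution, so the constants converge as well,
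and
\begin{equation}\label{eq:scal}
U(J)\overset{d}{=}J^H\zeta+a_J,\qquad J\ge1,
\end{equation}
for some $a_J\in\R$.

If $\kappa=0$, then $Y_j$ is a.s.\ a polynomial in $j$, and by stationarity this polynomial is constant. Thus
$2\zeta\overset{d}{=}2^H\zeta+a_2$. As $H\ne1$, the variable $\zeta$ is degenerate.

For the second statement we argue in the spirit of Marchaud's inequality. Let $P_0,\dots,P_D$ be the Lagrange basis
polynomials for the nodes $0,\dots,D$. For $i\ge1$ we have $P_i(0)=0$, and so $|P_i(1/J)|\le C/J$. Consider
\[
U(1)-\sum_{i=1}^DP_i(1/J)\,U(iJ)
\]
as a linear form in $Y_0,\dots,Y_{DJ-1}$. If $Y_j$ is a polynomial in $j$ of degree less than $D$, then $U$ is a
polynomial of degree at most $D$ with $U(0)=0$, and the form vanishes. Therefore the form is a linear combination
of the differences $\Delta^DY_j$. From \eqref{eq:bdd} and \eqref{eq:scal} we obtain
\[
|Y_0|\le CJ^{H-1}\sum_{i=1}^D|\zeta_i|+C_J ,
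\]
where each $\zeta_i$ has the law of $\zeta$, the constant $C$ does not depend on $J$, and $C_J$ is non-random.

Choose $A>1$ with $A^\gamma>D$, and then $J$ with $CDJ^{H-1}\le1/(2A)$. For all $z>2C_J$ it follows that
$\Pr(|\zeta|>z)\le D\,\Pr(|\zeta|>Az)$. Iterating, we get
\[
\Pr(|\zeta|>z)\le D^k\,\Pr(|\zeta|>A^kz)\le(DA^{-\gamma})^kz^{-\gamma}\,\E|\zeta|^\gamma\to0
\quad\text{as }k\to\infty .
\]
Hence $\zeta$ is bounded.
\end{proof}

\begin{theorem}\label{t:necJ}
Let $X$ be an $\alpha$-stable L\'evy process with $\alpha\in(0,2)$ and L\'evy measure $\Pi\ne0$, and let
$f\in\Lambda^r_p$ with $0<p<\infty$. If the processes $X_n(t)-tc_n$ converge in distribution to $X$ in the
$J_1$-topology, then \eqref{eq:Cp} holds.
\end{theorem}
\begin{proof}
Convergence in $J_1$ implies that the point processes of jumps converge in distribution to the point process of
jumps of $X$, which is Poisson with mean measure $\mathrm{Leb}\times\Pi$; see \cite[Theorem 3.1]{tk}
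and~\cite[Chapter VI]{js}. Fix $\varepsilon>0$ and put $\varepsilon'=2^{-D-1}\varepsilon$. By the Skorohod
representation theorem we may assume that the finitely many points $((m+1)/n,Z_m/b_n)$ with $m<(D+1)n$ and
$|Z_m|>\varepsilon'b_n$ converge a.s.\ to the corresponding jump points of $X$.

Almost surely no two jump times of $X$ differ by an integer. Hence, for large $n$, every $m<n$ with
$|Z_m|>\varepsilon b_n$ satisfies $|Z_{m+in}|\le\varepsilon'b_n$ for $i=1,\dots,D$. For such $m$ the left-hand side
of \eqref{eq:diff} is at least $|Z_m|/2$ in absolute value. By Fatou's lemma,
\[
\liminf_{n\to\infty}\frac n{b_n^p}\|\Delta_h^Df\|_p^p\ge2^{-p}\int_{|z|>\varepsilon}|z|^p\,\Pi(dz).
\]
Since $\Pi(\{|z|>y\})=cy^{-\alpha}$ with $c>0$, the right-hand side tends to $\infty$ as $\varepsilon\to0$, for
every $p>0$. It remains to use $\|\Delta_h^Df\|_p\le C\|n\theta\|^r$.
\end{proof}

\section{Sufficient conditions for weak convergence in the Skorohod topologies}\label{s:suf}

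The next theorem requires nothing of the limit beyond self-similarity and stationary increments.

\begin{theorem}\label{t:suf}
Let $H>0$, let $b_n$ be regularly varying with index $H$, and let $X$ be $H$-sssi.
\begin{enumerate}
\item If \eqref{eq:Cp} holds with $p=1$, then there is $f\in\Lambda^r$ such that $X_n\xrightarrow{d}X$ in the
$M_1$-topology.
\item If \eqref{eq:Cp} holds with some $p\in(0,\infty)$, then there is $f\in\Lambda^r_p$ such that
$X_n\xrightarrow{d}X$ in the $J_1$-topology.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{s:proof}. We first derive the results stated in the Introduction.

\begin{proof}[Proofs of Theorems~\ref{t:smooth} and~\ref{t:jump}]
In Theorem~\ref{t:smooth} the first statement implies the second, because $X$ is a.s.\ continuous at $t=1$. The
second implies the third by Theorem~\ref{t:nec}, and the third implies the first by Theorem~\ref{t:suf}.
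Theorem~\ref{t:jump} follows from Theorems~\ref{t:necJ} and~\ref{t:suf}.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{c:threshold} and~\ref{c:smooth}]
For $a>0$, the relation $n^a\|n\theta\|^r\to\infty$ holds if $r<a/\beta(\theta)$ and fails if $r>a/\beta(\theta)$.
By \eqref{eq:dir} it fails for every $\theta$ if $r\ge da$, and also if $a\le0$. The Borel--Cantelli lemma gives
$\beta(\theta)=1/d$ for almost every $\theta$. Corollary~\ref{c:threshold} follows on taking $a=1-1/\alpha$ or
$a=1/p-1/\alpha$ and using the inclusions between $C^r$ and $\Lambda^r$.

In Corollary~\ref{c:smooth} we have $\kappa>0$ by Theorem~\ref{t:nec}. By \eqref{eq:dir}, $n^{1-r/d}/b_n$ is then
bounded away from zero along a subsequence, so $H\le1-r/d$.
\end{proof}

\section{Proof of Theorem~\ref{t:suf}}\label{s:proof}

Assume \eqref{eq:Cp}, with $p=1$ in the first part. By \eqref{eq:dir} we have $H<1/p$. Choose a slowly varying
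function $L(y)\uparrow\infty$ which grows so slowly that \eqref{eq:Cp} still holds with $L(n)b_n$ in place of
$b_n$. For instance, let $L=i$ on $[n_i,n_{i+1})$ for a sufficiently sparse sequence $(n_i)$. Then
\begin{equation}\label{eq:rho}
\rho(y)=\bigl(L(y)\,b(y)\,y^{-1/p}\bigr)^{1/r}
\end{equation}
satisfies the assumptions of Lemma~\ref{l:freq}.

\subsection{Scales}

We use integers $M_j$ and $\ell_j$, $j\ge0$, with
\[
\ell_{j+1}=2^{M_j}\ell_j,\qquad M_{j+1}-M_j\in\{0,1\},\qquad M_j\to\infty .
\]
Here $M_0\ge10$ is so large that $2^{-M_0(1/p-H)/r}<1/2$.

Below we impose finitely many requirements, each of which holds once $\ell_j$ is large in terms of $M_j$, for both
possible values of $M_{j+1}$. Let $\ell^*(M)$ be such that all of them hold when $\ell_j\ge\ell^*(M_j)$. Take
$\ell_0\ge\ell^*(M_0)$. Put $M_{j+1}=M_j+1$ if $\ell_{j+1}\ge\ell^*(M_j+1)$, and $M_{j+1}=M_j$ otherwise. Then the
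requirements hold for every $j$, and $M_j\to\infty$.

The first requirements are that $\ell_j\ge24$, that $\rho_j:=\rho(\ell_j)$ satisfies $\rho_{j+1}\le\rho_j/2$, and
that
\begin{equation}\label{eq:rv}
\Bigl|\frac{b(y)}{b(y')}\Bigl(\frac{y'}{y}\Bigr)^H-1\Bigr|\le\frac1{M_j}
\qquad\text{for }y,y'\in[2^{-M_j^2}\ell_j,\,2^{M_j^2}\ell_j].
\end{equation}
Constants denoted by $C$ depend neither on $j$ nor on $n$. Constants denoted by $C(M)$ may also depend on $M$, but
not on $\ell_j$.

\subsection{The coboundaries}

Fix $M\ge M_0$. We first define some objects which depend only on $M$ and $X$.

\emph{Paths.} There are an integer $R=R_M$, functions $w_0,\dots,w_{R-1}\colon\{0,\dots,4^M\}\to\R$, and a
coupling of $X$ with an index $\iota$ uniform on $\{0,\dots,R-1\}$, such that
\begin{equation}\label{eq:paths}
|w_i|\le M4^{MH},\qquad
\lim_{M\to\infty}\Pr\bigl(\max_{m\le4^M}|w_\iota(m)-X(m)|>1\bigr)=0 .
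\end{equation}
Indeed, by self-similarity the vector $(X(m))_{m\le4^M}$ lies in the cube of radius $M4^{MH}$ with probability at
least $\Pr(\sup_{[0,1]}|X|\le M)$. Round it to a finite grid in this cube, and approximate the resulting
probabilities by multiples of $1/R$.

Let $B=B_M=2^{M^2}$. For $0\le u<v\le2M$ define an $RB$-periodic sequence by
\[
V_{u,v}(iB+m)=w_i\Bigl(2^u\Bigl[\frac{m\bmod2^v}{2^u}\Bigr]\Bigr),\qquad0\le i<R,\quad0\le m<B .
\]
Call a set of the form $\{q2^a,\dots,(q+1)2^a-1\}$ a \emph{$2^a$-block}. Then $V_{u,v}$ is constant on
$2^u$-blocks, and on each $2^v$-block it follows one of the paths from its beginning.

Fix a smooth nondecreasing function $\chi$ on $[0,1]$ with $\chi=0$ on $[0,2/3]$ and $\chi=1$ near $1$. Put
\[
W_{u,v}(s)=V_{u,v}(m)+\chi(s-m)\bigl(V_{u,v}(m+1)-V_{u,v}(m)\bigr),\qquad m=[s].
\]
This is a smooth $RB$-periodic function on $\R$.

\emph{Weights.} Let $\psi_{M,0},\dots,\psi_{M,M-1}$ be a smooth nonnegative partition of unity on $\R/\Z$ such that
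$\sum_u|\psi_{M,u}'|\le CM^2$ and $\psi_{M,u}=1$ within distance $M^{-2}$ of the arc
\[
I_{M,u}=\Bigl[\frac uM+\frac2{M^2},\ \frac{u+1}M-\frac2{M^2}\Bigr].
\]
Finally, put $G_M=4^{M^2}\max_{M'\le M}R_{M'}$.

Now fix $j$, and let $M$, $R$, $B$, and $W_{u,v}$ refer to $M=M_j$. With the notation of Lemma~\ref{l:freq}, put
\[
k_j=k(RB\ell_j),\qquad k_j'=k(G_M\ell_j),\qquad\lambda_j=\frac1{RB\,\omega(RB\ell_j)}\in[\ell_j/2,\ell_j].
\]
Define a \emph{clock} $s_j$ and a \emph{selector} $a_j$ by
\[
s_j(x)=RB\,k_j\cdot x\ \bmod RB,\qquad a_j(x)=k_j'\cdot x\ \bmod1 .
\]
Both are uniformly distributed. We have $s_j\circ T^m=s_j+m/\lambda_j$, while $a_j$ moves by at most
$2/(G_M\ell_j)$ in one step. Since $G_M$ and $\ell_j$ are increasing,
\begin{equation}\label{eq:slow}
a_j\text{ and }a_{j+1}\text{ move by at most }2^{1-M_j^2}\text{ in }RB\ell_j\text{ steps.}
\end{equation}
Let
\begin{equation}\label{eq:g}
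g_j=b(\lambda_j)\sum_{u<M_j}\ \sum_{u'<M_{j+1}}\psi_{M_j,u}(a_j)\,\psi_{M_{j+1},u'}(a_{j+1})\,W_{u,M_j+u'}(s_j),
\qquad f_j=g_j\circ T-g_j .
\end{equation}
From \eqref{eq:paths} and the speeds of the clock and the selectors we get
\begin{equation}\label{eq:sup}
\|g_j\|_\infty\le M_j4^{M_jH}b(\lambda_j),\qquad\|f_j\|_\infty\le CM_j4^{M_jH}b(\lambda_j)/\ell_j .
\end{equation}

We can write $g_j(x)=b(\lambda_j)\Phi(k_j\cdot x,k_j'\cdot x,k_{j+1}'\cdot x)$, where $\Phi\in C^\infty(\T^3)$
depends only on $(M_j,M_{j+1})$. The map $T$ shifts the three arguments by at most $2/\ell_j$. By
Lemma~\ref{l:freq} we may require that $|k_j|,|k_j'|,|k_{j+1}'|\le1/\rho_j$. Then all partial derivatives of order
$|\sigma|\le D$ satisfy
\begin{equation}\label{eq:der}
\|\partial^\sigma g_j\|_\infty\le C(M_j)\,b(\ell_j)\,\rho_j^{-|\sigma|},\qquad
\|\partial^\sigma f_j\|_\infty\le C(M_j)\,\frac{b(\ell_j)}{\ell_j}\,\rho_j^{-|\sigma|}.
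\end{equation}

\subsection{Convergence in the $M_1$-topology}\label{s:M1}

Here $p=1$, so that $H<1$ and $b(\ell_j)/\ell_j=\rho_j^r/L(\ell_j)$. We require $L(\ell_j)$ to exceed a suitable
$C(M_j)$. Then \eqref{eq:der} gives \eqref{eq:piece} in the supremum norm, and by Lemma~\ref{l:series}
\[
f=\sum_jf_j\in\Lambda^r .
\]

Fix $A>0$ and put $N=[An]$. For large $n$ define $j=j(n)$ by $\ell_j\le n<\ell_{j+1}$, and put $M=M_j$ and
$\Theta=2^{\sqrt M}$. Note that $M\to\infty$ as $n\to\infty$. We have
\[
X_n=\sum_lY_l,\qquad Y_l(t)=\frac{g_l\circ T^{[nt]}-g_l}{b_n}.
\]
All suprema below are over $t\in[0,A]$. An event holds \emph{with high probability} if its probability tends to
$1$ as $n\to\infty$.

\emph{Step 1. Distant terms.} Let $l\le j-6$. By \eqref{eq:sup}, \eqref{eq:potter}, and
$\ell_l\le2^{-5M_l}\ell_{l+5}$,
\[
\sup|Y_l|\le CM_l4^{M_lH}(\ell_l/n)^{H/2}\le C(\ell_{l+5}/n)^{H/2}.
\]
The sum of these bounds is at most $C(\ell_{j-1}/n)^{H/2}$, which tends to $0$.

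Next, fix an integer $J$ with $(J-1)(1-H)\ge6$, and let $l>j+J$. We have
$\ell_l\ge2^{(J-1)(M_l-J)}\ell_{l-J+1}$, and hence
\[
\sup|Y_l|\le\frac{N\|f_l\|_\infty}{b_n}\le CM_l4^{M_l}(n/\ell_l)^{(1-H)/2}\le C(n/\ell_{l-J+1})^{(1-H)/2}.
\]
The sum of these bounds is at most $C(n/\ell_{j+2})^{(1-H)/2}$, which also tends to $0$.

It remains to consider the boundedly many indices $j-5\le l\le j+J$. For these $M_l=M+O(1)$ and
$2^{-CM}\le n/\ell_l\le2^{6M}$.

\emph{Step 2. The selectors.} Put $u_l=u$ if $a_l\in I_{M_l,u}$, and leave $u_l$ undefined if $a_l$ lies in none of
these arcs. Put $\tau_l=2^{u_l}\ell_l\in[\ell_l,\ell_{l+1})$. The variable $u_l$ takes each value with probability
at most $1/M_l$ and is undefined with probability $4/M_l$. Therefore, with high probability, for all
$j-5\le l\le j+J+1$,
\begin{equation}\label{eq:good}
u_l\text{ is defined},\qquad2^{u_l}\ge\Theta,\qquad\tau_l\notin(n/\Theta,\,n\Theta).
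\end{equation}
For $j-5\le l\le j+J$ let $E_l$ be the event that \eqref{eq:good} holds for $l$ and for $l+1$. Split it into
\[
E_l^-=E_l\cap\{\tau_{l+1}<n\},\qquad E_l^0=E_l\cap\{\tau_l<n<\tau_{l+1}\},\qquad E_l^+=E_l\cap\{n<\tau_l\}.
\]
These events are determined by $(u_l,u_{l+1})$. The events $E_l^0$ are disjoint, and with high probability one of
them occurs.

Fix $l$. From now on $R$, $B$, $w_i$, $V$, and $W$ refer to $M_l$, and we write
\[
u=u_l,\qquad v=M_l+u_{l+1},\qquad y=n/\lambda_l .
\]
Then $\tau_l=2^u\ell_l$ and $\tau_{l+1}=2^v\ell_l$. For large $n$ we have $N+4\ell_l\le RB\ell_l$. By
\eqref{eq:slow}, on $E_l$ the weights in \eqref{eq:g} stay equal to $0$ or $1$ during this time, and so
\begin{equation}\label{eq:pure}
g_l\circ T^m=b(\lambda_l)\,W_{u,v}(s_l+m/\lambda_l),\qquad-4\ell_l\le m\le N .
\end{equation}
Moreover, $b(\lambda_l)/b_n=(1+o(1))y^{-H}$ by \eqref{eq:rv}.

\emph{Step 3. The clock.} Let $m_0=[s_l]$. We claim that, up to an error $o(1)$ in total variation, $m_0$ is
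uniform modulo $RB$ and independent of $(u_l,u_{l+1})$. Here ``undefined'' counts as one more value of $u_l$ and of
$u_{l+1}$.

To see this, let $U$ be uniform on $\{0,\dots,[RB\lambda_l]-1\}$ and independent of $x$. Then $T^Ux$ has law
$\Pr$. By \eqref{eq:slow}, the pair $(u_l,u_{l+1})$ is the same at $x$ and at $T^Ux$ with high probability. For
every fixed $x$, the variable $m_0(T^Ux)=[s_l(x)+U/\lambda_l]$ takes each value modulo $RB$ with probability
$(1+O(1/\lambda_l))/(RB)$. This proves the claim.

On an enlarged probability space we may therefore treat $m_0$ as uniform and independent of $(u_l,u_{l+1})$. Then
$\iota=[m_0/B]$ is uniform and independent of $(u_l,u_{l+1},m_0\bmod B)$. We couple $\iota$ with $X$ as in
\eqref{eq:paths}, keeping $(\iota,X)$ independent of this triple.

The right-hand side of \eqref{eq:pure} involves the values of $V_{u,v}$ only on the set $\mathcal C$ of integers
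between $m_0-9$ and $m_0+Ay+2$. For $2^a\le B$,
\begin{equation}\label{eq:block}
\Pr(\mathcal C\text{ is not contained in one }2^a\text{-block}\mid u_l,u_{l+1})\le(Ay+12)2^{-a}.
\end{equation}

\emph{Step 4. Terms which are not visible.} On $E_l^+$ we have $2^u\ge\Theta\max\{1,y/2\}$. By \eqref{eq:block},
outside an event of probability $o(1)$, the sequence $V_{u,v}$ is constant on $\mathcal C$, and $Y_l=0$ on $[0,A]$.

On $E_l^-$ we have $1\le2^v\le y/\Theta$. Apply \eqref{eq:block} with $2^a=B$, noting that $y/B\to0$. Outside an
event of probability $o(1)$, only the path $w_\iota$ is used on $\mathcal C$, and by \eqref{eq:paths}
\[
\sup|Y_l|\le Cy^{-H}\max_{m<2^v}|w_\iota(m)|\le Cy^{-H}\bigl(1+\sup_{0\le s\le2^v}|X(s)|\bigr).
\]
Given $v$, the last supremum has the law of $2^{vH}\sup_{[0,1]}|X|$. Hence $\sup|Y_l|\,1_{E_l^-}\to0$ in
probability.

\emph{Step 5. The visible term.} On $E_l^0$ we have $\Theta\le2^u\le y/\Theta$ and $2^v\ge\Theta y/2$. Outside an
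event of probability $o(1)$, the set $\mathcal C$ lies in one $2^v$-block, and $m_0-9,\dots,m_0+1$ lie in one
$2^u$-block. Number the $2^u$-blocks by $q=0,1,\dots$, starting with that one, and let $\mu\in[0,2^v)$ be its first
element modulo $2^v$. On the $q$th block $V_{u,v}$ equals $w_\iota(\mu+q2^u)$. Put
\[
\varepsilon=2^u/y\le1/\Theta,\qquad\widetilde X(t)=y^{-H}\bigl(X(\mu+yt)-X(\mu)\bigr).
\]
Conditionally on $(u_l,u_{l+1},m_0\bmod B)$, the process $\widetilde X$ has the law of $X$.

In the formula for $Y_l$ given by \eqref{eq:pure}, replace $w_\iota$ by $X$ and $b(\lambda_l)/b_n$ by $y^{-H}$. Call
the resulting process $\widetilde Y_l$. By \eqref{eq:paths} and since $y\ge\Theta^2$, we have
$\sup|Y_l-\widetilde Y_l|\,1_{E_l^0}\to0$ in probability.

Let $t_0=0$. For $q\ge1$ let $nt_q$ be the first integer time at which the integer part of the clock is in the
$q$th block. Then $t_q=q\varepsilon+O(\varepsilon)$. The function $W_{u,v}$ is constant over each block, except on
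its last unit interval, where it moves monotonically to the next value. So
$\widetilde Y_l(t_q)=\widetilde X(q\varepsilon)$, and $\widetilde Y_l$ is monotone on $[t_q,t_{q+1}]$. The law of
$\widetilde X$ does not depend on $n$. By Lemma~\ref{l:path}, the $M_1$-distance between $\widetilde Y_l$ and
$\widetilde X$ on $[0,A]$, multiplied by $1_{E_l^0}$, tends to $0$ in probability.

Let $\Psi$ be bounded and Lipschitz for the $M_1$-metric on $[0,A]$. Combining the five steps, we obtain
\[
\E\Psi(X_n)=\sum_l\E\bigl(\Psi(Y_l)1_{E_l^0}\bigr)+o(1)=\sum_l\Pr(E_l^0)\,\E\Psi(X)+o(1)=\E\Psi(X)+o(1).
\]
This proves the first part of Theorem~\ref{t:suf}.

\subsection{Convergence in the $J_1$-topology}

Now $p\in(0,\infty)$ is arbitrary. We modify $g_j$ so that it is updated only when the orbit visits a small union
of cubes. Each jump then takes place in a single step, and the coboundary has small support.

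Fix $j$, and write $M$, $\ell$, $\lambda$, $s$ for $M_j$, $\ell_j$, $\lambda_j$, $s_j$. Partition $\T^d$ into
half-open cubes of side $1/K$, where $K=[1/\rho_j]$. By Lemma~\ref{l:freq} we may require that
\[
\sqrt d/K<\delta(4\ell),\qquad RB|k_j|\sqrt d/K<1/10,\qquad M^2\le\ell .
\]
Thus any $4\ell+1$ consecutive points of an orbit lie in distinct cubes, and $s$ varies by less than $1/10$ on each
cube. Call a cube \emph{eligible} if the fractional part of $s$ lies in $[0,2/3]$ throughout the cube. Call $Q'$ a
\emph{neighbour} of $Q$ if $T^mQ$ meets $Q'$ for some $|m|\le4\ell$. Every cube has at most $C\ell$ neighbours,
itself included.

\begin{lemma}\label{l:mark}
There is a union $O_j$ of eligible cubes such that
\begin{enumerate}
\item $\Pr(O_j)\le3M^2/\ell$;
\item $\Pr(T^mx\notin O_j\text{ for all }0\le m<2\ell)\le Ce^{-M^2/8}$;
\item among any $4\ell+1$ consecutive points of an orbit, at most $2^{M^2}$ lie in $O_j$.
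\end{enumerate}
\end{lemma}
\begin{proof}
Choose each eligible cube independently with probability $M^2/\ell$. Then discard every chosen cube which has more
than $2^{M^2}$ chosen neighbours, and let $O_j$ be the union of the remaining ones. The third property holds,
because the points in question lie in distinct cubes which are neighbours of each other. The expected measure of
$O_j$ is at most $M^2/\ell$.

Fix $x$. In $2\ell$ steps the fractional part of the clock runs through all of $[1/6,1/2]$ at least once. This takes
at least $\lambda/3-1\ge\ell/8$ steps, and the corresponding points lie in distinct eligible cubes. The probability
that none of these cubes is chosen is at most $e^{-M^2/8}$. By Markov's inequality, a chosen cube is discarded with
conditional probability at most $CM^22^{-M^2}$. So the probability that one of these cubes is chosen and then
discarded is at most $CM^42^{-M^2}$.

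Integrating over $x$, we see that the measure in the second statement has expectation at most $Ce^{-M^2/8}$. For
some realization, both this measure and $\Pr(O_j)$ are at most three times the bounds on their expectations.
\end{proof}

Fix a smooth function from the unit cube to $[0,1]$, depending only on $M$, which has compact support in the
interior and equals $1$ outside a set of measure $2^{-M^2}$. Let $\xi_j$ be a rescaled copy of this function on
each cube of $O_j$, and let $\xi_j=0$ elsewhere. Define
\[
g_j^*=\sum_{m=0}^{4\ell}(g_j\xi_j)\circ T^{-m}\prod_{0\le m'<m}(1-\xi_j\circ T^{-m'}),\qquad
f_j^*=g_j^*\circ T-g_j^* .
\]
The coefficients of the terms $g_j\circ T^{-m}$ are nonnegative with sum at most $1$, so
$\|g_j^*\|_\infty\le\|g_j\|_\infty$. If $\xi_j(Tx)=\xi_j(T^{-4\ell}x)=0$, then $g_j^*(Tx)=g_j^*(x)$. Hence $f_j^*$
vanishes outside $T^{-1}O_j\cup T^{4\ell}O_j$, and
\begin{equation}\label{eq:supp}
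\Pr(f_j^*\ne0)\le6M_j^2/\ell_j .
\end{equation}

By the third property in Lemma~\ref{l:mark}, near any point all but $2^{M^2}$ of the functions $\xi_j\circ T^{-m}$,
$0\le m\le4\ell$, vanish identically. Together with \eqref{eq:der}, this gives
\[
\|\partial^\sigma f_j^*\|_\infty\le C(M)\,b(\ell)\,\rho_j^{-|\sigma|},\qquad|\sigma|\le D .
\]
For $|h|\le\rho_j\le1/K$, the function $\Delta_h^Df_j^*$ vanishes outside two translates of the
$(D/K)$-neighbourhood of $O_j$. This set has measure at most $CM^2/\ell$. Consequently,
\[
\|f_j^*\|_p\le C(M)\,b(\ell)\,\ell^{-1/p},\qquad
\|\Delta_h^Df_j^*\|_p\le C(M)\,b(\ell)\,\ell^{-1/p}(|h|/\rho_j)^D .
\]
We require $L(\ell_j)\ge C(M_j)$. Then \eqref{eq:rho} and Lemma~\ref{l:series} show that
\[
f=\sum_jf_j^*\in\Lambda^r_p .
\]
By \eqref{eq:supp}, almost surely only finitely many terms of this series are nonzero.

It remains to prove the convergence. Let $A$, $N$, $j=j(n)$, and $M=M_j$ be as in Section~\ref{s:M1}. Now
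$X_n=\sum_lY_l^*$, where $Y_l^*(t)=(g_l^*\circ T^{[nt]}-g_l^*)/b_n$.

The estimate in Step~1 for $l\le j-6$ used only the bound on $\|g_l\|_\infty$ and $H>0$, so it still applies. By
\eqref{eq:supp}, the probability that some $Y_l^*$ with $l\ge j+2$ does not vanish on $[0,A]$ is at most
\[
6N\sum_{l\ge j+2}\frac{M_l^2}{\ell_l}\le C\sum_{l\ge j+2}M_l^22^{-M_l}\frac n{\ell_{l-1}}\to0 .
\]
So we may take $J=1$. Steps~2 and~3 are unchanged.

Let $j-5\le l\le j+1$. Cover the times $-4\ell_l\le m\le N$ by $O(2^{6M})$ consecutive intervals of length
$2\ell_l$, the first of which starts at $-4\ell_l$. By Lemma~\ref{l:mark}, each of them contains a visit to $O_l$,
except on an event of probability $O(2^{6M}e^{-M_l^2/8})=o(1)$. Also, $\xi_l\in\{0,1\}$ at all these times, with
$\xi_l=1$ at each visit, except on an event of probability $O(2^{6M}M^22^{-M_l^2})=o(1)$.

Outside these events, for $0\le m\le N$ let $\bar m\le m$ be the time of the last visit to $O_l$. Then
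$m-\bar m<4\ell_l$ and $g_l^*\circ T^m=g_l\circ T^{\bar m}$. The visited cubes are eligible and $\chi=0$ on
$[0,2/3]$. Hence, on $E_l$, formula \eqref{eq:pure} becomes
\[
g_l^*\circ T^m=b(\lambda_l)\,V_{u,v}\bigl([s_l+\bar m/\lambda_l]\bigr),\qquad0\le m\le N .
\]
The arguments of $V_{u,v}$ belong to $\mathcal C$, so Step~4 applies to $Y_l^*$.

In Step~5, let $nt_q$, $q\ge1$, now be the time of the first visit to $O_l$ at which the integer part of the clock
is in the $q$th block. Between consecutive visits the clock advances by at most $8$, while a block has length
$2^u\ge\Theta$. So no block is skipped, and $t_q=q\varepsilon+O(\varepsilon)$. The process $\widetilde Y_l^*$, formed
from $Y_l^*$ by the same two replacements as before, equals $\widetilde X(q\varepsilon)$ on the whole interval
$[t_q,t_{q+1})$. The first case of Lemma~\ref{l:path} now gives the approximation in the $J_1$-metric, and the
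final computation of Section~\ref{s:M1} yields $X_n\xrightarrow{d}X$ in the $J_1$-topology. This completes the
proof of Theorem~\ref{t:suf}.\qed

\end{document}
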